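\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bchi}{{\boldsymbol\chi}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bv}{\mathbf v}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
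\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The error term for diagonal conics with a rational point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponent of the error term in Serre's problem on diagonal planar conics in terms of the zeros of real Dirichlet $L$-functions. Under the generalised Riemann hypothesis it equals $5/2$, and no smooth main term does better. Unconditionally we obtain a complete asymptotic expansion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic problem in arithmetic statistics is to count the equations in a family which have a rational solution. Once the leading term is known, one wants to know how closely the count follows a smooth function, and what governs the difference. We answer this for
\[
N(B)=\#\bigg\{\bt\in(\Z\setminus\{0\})^3:
\begin{array}{l}\gcd(t_0,t_1,t_2)=1,\ \max_i|t_i|\leq B,\\
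t_0x_0^2+t_1x_1^2+t_2x_2^2=0\text{ has a $\Q$-point}\end{array}\bigg\}.
\]
Serre \cite{Ser90} showed that $N(B)\ll B^3(\log B)^{-3/2}$, and the matching lower bound is due to Hooley \cite{Hoo93} and Guo \cite{Guo95}. Loughran, Rome and Sofos \cite[Thm.~1.1]{LRS} proved that
\begin{equation}\label{eq:LRS}
N(B)=c_0\frac{B^3}{(\log B)^{3/2}}+O\Big(\frac{B^3}{(\log B)^{5/2}}\Big)
\end{equation}
with an explicit $c_0>0$. Later work has treated other families, including generalised Fermat equations \cite{KPSS}, systems of monomial conics \cite{CKR}, general ternary forms \cite{GGSW}, and symbols in many variables \cite{DS,Sof}. As far as we know, the error term in \eqref{eq:LRS} has not been improved.

To go further one needs a main term that plays the role of the logarithmic integral. Put $\lambda_2=3/4$ and $\lambda_p=1$ for odd $p$. With $x_i=p^{-s_i}$, let
\[
Z_p(\bs)=\frac{\lambda_p(1+x_0x_1x_2)+\frac12\sum_ix_i+\frac12\sum_{i<j}x_ix_j}{(1-x_0^2)(1-x_1^2)(1-x_2^2)},
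\]
and define
\begin{equation}\label{def:P}
\cP(B)=\frac{12}{\pi^3}\int_{(\frac12,1)^3}\prod_p\Big(Z_p(\bs)\prod_{i=0}^2(1-x_i)^{1/2}\Big)
\frac{B^{s_0+s_1+s_2}}{\zeta(s_0+s_1+s_2)}\prod_{i=0}^2\frac{|\zeta(s_i)|^{1/2}\dd s_i}{s_i}.
\end{equation}
Let $\Theta_0$ be the supremum of the real parts of the zeros of odd order of $\zeta(s)$. Let $\Theta$ be the same supremum taken over all $L(s,\chi)$ with $\chi$ real and primitive, including $\zeta(s)$. The first zero of $\zeta(s)$ on the critical line is simple, so $1/2\leq\Theta_0\leq\Theta\leq1$.

\begin{theorem}\label{thm:main}
Let $5/2\leq\theta<3$. The following are equivalent.
\begin{enumerate}
\item For every $\eps>0$ we have $N(B)=\cP(B)+O_\eps(B^{\theta+\eps})$.
\item $\max\{2+\Theta_0,\,1+2\Theta\}\leq\theta$.
\end{enumerate}
\end{theorem}

Thus any zero-free half-plane $\re s>1-\delta$ for the real $L$-functions gives the error term $O(B^{3-\delta+\eps})$, and a power saving holds if and only if $\Theta<1$. The expected case is as follows.

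\begin{theorem}\label{thm:GRH}
Assume the Riemann hypothesis for $\zeta(s)$ and for the $L$-functions of real characters. Then
\[
N(B)=\cP(B)+O_\eps(B^{5/2+\eps}).
\]
If $\theta<5/2$, there is no finite complex measure $\nu$ of compact support on $\R$ such that $N(B)=\int B^s\dd\nu(s)+O(B^\theta)$.
\end{theorem}

Without any hypothesis we save an arbitrary power of $\log B$.

\begin{theorem}\label{thm:expansion}
For all $A>0$ and $B\geq2$ we have $N(B)=\cP(B)+O_A(B^3(\log B)^{-A})$. There are real numbers $c_1,c_2,\dots$ such that, for every $J\geq1$,
\[
N(B)=\frac{B^3}{(\log B)^{3/2}}\bigg(\sum_{j=0}^{J-1}\frac{c_j}{(\log B)^j}+O_J\Big(\frac1{(\log B)^J}\Big)\bigg).
\]
Moreover $c_1>c_0$, so the error term in \eqref{eq:LRS} is attained.
\end{theorem}

The barrier at $B^{5/2}$ can be passed by using an arithmetic main term. For $\bn\in\N^3$ put $w_p(\bn)=\lambda_p$ if $v_p(n_0),v_p(n_1),v_p(n_2)$ have the same parity, and $w_p(\bn)=1/2$ otherwise. This is the probability of solubility over $\Q_p$ given the valuations of the coefficients. Let $w=\prod_pw_p$.

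\begin{theorem}\label{thm:model}
For all $\eps>0$ and $B\geq2$ we have
\[
N(B)=12\sum_{\substack{\bn\in\N^3,\ \max n_i\leq B\\ \gcd(n_0,n_1,n_2)=1}}w(\bn)+O_\eps\big(B^{9/4+\eps}+B^{1+2\Theta+\eps}\big).
\]
\end{theorem}

\begin{remark}[The two exponents]
The count is built from Dirichlet series that behave like $L(s_0,\chi_0)^{1/2}L(s_1,\chi_1)^{1/2}L(s_2,\chi_2)^{1/2}$, where $\chi_0\chi_1\chi_2=1$. The square roots explain why zeros of even order are invisible. A zero of $\zeta$ can affect one coefficient of the conic alone, which gives $2+\Theta_0$. A non-trivial character always affects at least two, which gives $1+2\Theta$.
\end{remark}

\begin{remark}[Previous methods]
Detecting solubility by quadratic symbols, and using reciprocity to obtain a second copy of the main term, is the method of \cite{Guo95,FI,LRS}; see \cite{CKR} for its history. We organise the symbols by Fourier expansion in characters, in the spirit of \cite{Lou18}. Main terms given by an integral along a branch cut are familiar for sums of two squares \cite{GR}. Our main analytic input is Heath-Brown's quadratic large sieve \cite{HB}. The deduction of zero-free regions is modelled on Landau's oscillation theorem.
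\end{remark}

\begin{remark}[Comparison to the work of Loughran--Rome--Sofos]
The oscillating terms in \cite{LRS} already save any power of $\log B$, so the existence of an expansion as in Theorem~\ref{thm:expansion} is within reach of that paper's method. Theorems \ref{thm:main} and \ref{thm:GRH} need two new ingredients. The first is to exploit cancellation in all three coefficients at once. This gives an unconditional formula with error $O(B^{9/4+\eps})$, which lies below the contribution of a single zero of $\zeta$ (Proposition~\ref{prop:large}). The second is a positivity property of the terms $(1,\chi,\chi)$, which prevents the zeros of different $L$-functions from cancelling (Lemma~\ref{lem:positive}).
\end{remark}

\begin{remark}[What is not proved]
We do not prove the bound $O(B^{5/2+\eps})$ unconditionally; by Theorem~\ref{thm:main} it would imply that all zeros of $\zeta$ of odd order in the critical strip lie on the critical line. We do not claim that the exponent $9/4$ is optimal. The implied constants in Theorem~\ref{thm:expansion} are ineffective.
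\end{remark}

\subsection{Structure of the paper}
In \S\ref{sec:detect} we expand the solubility condition in characters, and in \S\ref{sec:mean} we prove mean value estimates. The asymptotic formulae are established in \S\ref{sec:asymp}. In \S\ref{sec:converse} we pass from error terms to zeros and finish the proofs.

\subsection*{Notation}
Throughout, $\{i,j,l\}=\{0,1,2\}$. The letter $\chi$ denotes a real primitive Dirichlet character and $q$ its conductor; the trivial character is written $1$. We write $\bn\leq B$ for $\bn\in\N^3$ with $\max n_i\leq B$. The number $\eps>0$ is small. Implied constants may depend on $\eps$ and on fixed exponents, except that those in an exponent $O(\eps)$ are absolute.

Let $N_0(B)$ be defined as $N(B)$ but without the coprimality condition, and let $\cP_0(B)$ be \eqref{def:P} without the factor $\zeta(s_0+s_1+s_2)^{-1}$. Then $N_0(B)=\sum_kN(B/k)$ and $\cP_0(B)=\sum_k\cP(B/k)$, and the terms with $k>B$ contribute $O(B)$. Also $w$ is invariant under scaling. By M\"obius inversion it therefore suffices to compare $N_0$ with $\cP_0$ and with $12\sum_{\bn\leq B}w(\bn)$. In Theorem~\ref{thm:GRH} we may assume that $\theta>2$ and that $\nu$ is supported on $[2,\infty)$; passing to $N_0$ then replaces $\mathrm d\nu$ by $\zeta(s)\dd\nu$.

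\section{Detector functions and real characters}\label{sec:detect}

\subsection{Expanding the local conditions}
Call $\bv\in\Z^3$ \emph{balanced} if its entries have the same parity, and \emph{of type $i$} if $v_j\equiv v_l\not\equiv v_i\bmod 2$. The indicator function of solubility over $\Q_p$ is $\delta_p(\bt)=\frac12(1+(-t_0t_1,-t_0t_2)_p)$. Write $t_i=p^{v_i}u_i$ with $u_i\in\Z_p^\times$. The standard formulae for the Hilbert symbol give, for odd $p$,
\begin{equation}\label{eq:odd}
\delta_p(\bt)=\begin{cases}1,&\bv\text{ balanced},\\ \frac12+\frac12\big(\frac{-u_ju_l}{p}\big),&\bv\text{ of type }i.\end{cases}
\end{equation}
Let $\psi_4$ be the non-trivial character modulo $4$, let $\psi_8=(\frac2\cdot)$, and put $\Sigma=\sum_{i<j}\psi_4(u_iu_j)$. Then
\begin{equation}\label{eq:two}
\delta_2(\bt)=\begin{cases}\frac34-\frac14\Sigma,&\bv\text{ balanced},\\ \frac12+\frac14\psi_8(u_ju_l)(1-\Sigma),&\bv\text{ of type }i.\end{cases}
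\end{equation}
In all cases $\delta_p(\bt)=\sum_{\boldsymbol\psi}\widehat\delta_p(\bv,\boldsymbol\psi)\prod_i\psi_i(u_i)$, where $\boldsymbol\psi$ runs over triples of real characters of $\Z_p^\times$ with trivial product.

Let $\bchi=(\chi_0,\chi_1,\chi_2)$ run over triples of real primitive characters whose product is principal. Let $\bchi_p$ be the triple of their $p$-parts, and $\chi_i^{(p)}$ the prime-to-$p$ part of $\chi_i$. Let $a_i$ be the product of the odd primes at which $\chi_j$ and $\chi_l$ both ramify, and put $\fq=\fq(\bchi)=a_0a_1a_2$. Then $\fq$ is square-free and the conductor of $\chi_i$ has odd part $a_ja_l$. The triple $\bchi$ is determined by $\ba$ and one of $16$ choices of $\bchi_2$. For $\bn\in\N^3$ define
\[
c_\bchi(\bn)=\prod_p\Big(\widehat\delta_p(v_p(\bn),\bchi_p)\prod_i\chi_i^{(p)}(p)^{v_p(n_i)}\Big),
\]
and let $\fr(\bn)$ be the product of the odd primes $p$ for which $v_p(\bn)$ is not balanced. By \eqref{eq:odd} and \eqref{eq:two},
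\begin{equation}\label{eq:cbasic}
c_{(1,1,1)}=w,\qquad c_\bchi(\bn)=0\text{ unless }\fq\mid\fr(\bn),\qquad\sum_\bchi|c_\bchi(\bn)|\ll1.
\end{equation}
Put $\kappa(\bchi)=6$ if all three characters are even, and $\kappa(\bchi)=-2$ otherwise.

\begin{lemma}\label{lem:detect}
If $\fr(\bn)>1$, the number of $\bt=(\pm n_0,\pm n_1,\pm n_2)$ for which the conic has a $\Q$-point is
\[
2\sum_{\bchi:\ \fq^2<\fr(\bn)}\kappa(\bchi)c_\bchi(\bn).
\]
\end{lemma}

\begin{proof}
Fix one of the six choices of signs giving a real point, and write $\fr=\fr(\bn)$. By the Hasse principle the indicator function of solubility is
\[
\prod_p\delta_p(\bt)=\frac{\delta_2(\bt)}{2^{\omega(\fr)}}\sum_{d\mid\fr}\prod_{p\mid d}(-t_0t_1,-t_0t_2)_p.
\]
If $\delta_2(\bt)=1$, Hilbert reciprocity shows that $d$ and $\fr/d$ contribute equally. So we may restrict to $d^2<\fr$ and double the result. Expanding $\delta_2$, the contribution of $d$ is $\sum_{\fq(\bchi)=d}c_\bchi(\bn)\prod_i\chi_i(\operatorname{sgn}t_i)$. Finally, the sum of $\prod_i\chi_i(\operatorname{sgn}t_i)$ over the six choices of signs is $\kappa(\bchi)$.
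\end{proof}

We put $N_\bchi(B)=\kappa(\bchi)\sum_{\bn\leq B}c_\bchi(\bn)$.

\subsection{Reduction to one-dimensional sums}
For $\tau\in\R$ and $m$ square-free define $g_{\chi,\tau}(r^2m)=\chi(m)2^{-\omega(m)}m^{\ii\tau}$, and let $S_{\chi,\tau}(y)=\sum_{n\leq y}g_{\chi,\tau}(n)$. We omit $\tau$ when it is $0$. We have
\begin{equation}\label{eq:G}
G_\chi(s):=\sum_n\frac{g_\chi(n)}{n^s}=\prod_p\frac{1+\frac12\chi(p)p^{-s}}{1-p^{-2s}}=L(s,\chi)^{1/2}E_\chi(s),
\end{equation}
where $E_\chi$ and $1/E_\chi$ are holomorphic and bounded on $\re s\geq\frac12+\eps$, uniformly in $\chi$.

A \emph{splitting} of $\bchi$ is a choice of factorisations $a_i=a_i'a_i''$; we denote it by $\ba'$.

\begin{lemma}\label{lem:factor}
For each $\bchi$ and $\tau$ there are functions $h_{\bchi,\ba'}$ on $\N^3$, one for each splitting, such that
\[
\sum_{\bn\leq B}c_\bchi(\bn)\fr(\bn)^{\ii\tau}=\sum_{\ba'}\sum_{\bk\in\N^3}h_{\bchi,\ba'}(\bk)\prod_iS_{\chi_i,\tau}(B/k_i).
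\]
The function $h_{\bchi,\ba'}$ is supported on those $\bk$ with $a_i'a_j''a_l''\mid k_i$ for all $i$. For $\eta>1/2$ we have, uniformly in $\bchi$ and $\tau$,
\[
\sum_\bk|h_{\bchi,\ba'}(\bk)|\prod_i\Big(\frac{a_i'a_j''a_l''}{k_i}\Big)^{\eta}\ll_\eta1.
\]
\end{lemma}

\begin{proof}
Divide the triple Dirichlet series of $c_\bchi\fr^{\ii\tau}$ by the Dirichlet series of the three functions $g_{\chi_i,\tau}$. Write $x_i=p^{-s_i}$, $y_i=\chi_i(p)x_i$ and $z=p^{\ii\tau}$, and let $e_1,e_2,e_3$ be the elementary symmetric polynomials in the $y_i$. For $p\nmid2\fq$ the Euler factor of the quotient is
\begin{equation}\label{eq:hp}
\frac{1+\frac z2(e_1+e_2)+e_3}{\prod_i(1+zy_i/2)}=1+\frac{(\frac z2-\frac{z^2}4)e_2+(1-\frac{z^3}8)e_3}{\prod_i(1+zy_i/2)}.
\end{equation}
Replacing the coefficients of this power series by their absolute values and putting $x_i=p^{-\eta}$ gives $1+O(p^{-2\eta})$. At $p=2$ the Euler factor is a polynomial of bounded degree and height divided by $\prod_i(1+zy_i/2)$. For $p\mid a_i$ it is
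\[
\frac z2\cdot\frac{\pm x_i\pm x_jx_l}{1+zy_i/2}.
\]
We define $h_{\bchi,\ba'}$ by keeping the term $x_i$ when $p\mid a_i'$ and the term $x_jx_l$ when $p\mid a_i''$. The remaining factor $\frac z2(1+zy_i/2)^{-1}$ has coefficients whose absolute values sum to at most $1$.
\end{proof}

\subsection{Positivity}
For real symmetric kernels on $\N\times\N$ we write $\Phi\succeq\Psi$ if $\Phi-\Psi$ is positive semi-definite on finitely supported functions.

\begin{lemma}\label{lem:positive}
Let $\bchi=(1,\chi,\chi)$, where $\chi$ may be trivial. Then $\kappa(\bchi)c_\bchi(n_0,\cdot,\cdot)\succeq0$ for every $n_0$. There is an absolute $c>0$ such that, if $B$ is large and $q\leq B^{3/4}$, then
\[
\kappa(\bchi)c_\bchi(n_0,\cdot,\cdot)\succeq c\,2^{-\omega(q)}\,g_\chi\otimes g_\chi
\]
for $\gg B/(q\log B)$ values of $n_0\leq B$. In particular $N_\bchi(B)\geq0$ always, and for such $B$ and $q$
\begin{equation}\label{eq:lower}
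N_\bchi(B)\gg\frac{B}{\log B}\cdot\frac{S_\chi(B)^2}{q^{11/10}}.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $v_0$, the factor of $c_\bchi$ at $p$ depends only on the parities of $v_1$ and $v_2$. We write it as a $2\times2$ matrix, with the even class first.

If $p\nmid q$ then, up to the twist $\chi(p)^{v_1+v_2}$, this matrix is
\[
\begin{pmatrix}\lambda_p&1/2\\1/2&1/2\end{pmatrix}\ \text{ for even }v_0,\qquad
\begin{pmatrix}1/2&1/2\\1/2&\lambda_p\end{pmatrix}\ \text{ for odd }v_0.
\]
Up to the same twist, the factor of $g_\chi\otimes g_\chi$ is $\Psi=\left(\begin{smallmatrix}1&1/2\\1/2&1/4\end{smallmatrix}\right)$. Both matrices are positive definite, so they dominate an absolute positive multiple of $\Psi$. If $p$ is odd and $v_0$ is even, the matrix dominates $\Psi$ itself.

If $p\mid q$, let $\chi_p$ be the $p$-part of $\chi$. By \eqref{eq:odd} and \eqref{eq:two} the matrix has a single non-zero entry. This lies on the diagonal, and equals $\chi_p(-1)/2$ for odd $p$ and $\chi_p(-1)/4$ for $p=2$. It is the top left entry when $v_0=1$, except that $v_0=0$ is needed when $\chi_p=\psi_4$. The factor of $g_\chi\otimes g_\chi$ is now $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$.

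We have $\kappa(\bchi)\prod_{p\mid q}\chi_p(-1)=\kappa(\bchi)\chi(-1)\geq2$. Taking tensor products gives the first claim. For the second, take $n_0=\fq P$ if $8\nmid q$ and $n_0=2\fq P$ if $8\mid q$, where $P\nmid2q$ is prime. The last claims follow by applying the kernels to the indicator function of $[1,B]$.
\end{proof}

\section{Mean values}\label{sec:mean}

\subsection{Averages over one character}
For complex numbers $b_m$ supported on square-free $m\leq Z$ we have
\begin{equation}\label{eq:LS}
\sum_{q\leq Q}\Big|\sum_mb_m\chi(m)\Big|^2\ll\min\big\{(QZ)^\eps(Q+Z),\,Q^2+Z\big\}\sum_m|b_m|^2.
\end{equation}
The first bound is \cite[Thm.~1]{HB}, after separating the prime $2$ and using quadratic reciprocity. The second is the classical large sieve \cite[Thm.~7.13]{IK}. We also need the estimate
\begin{equation}\label{eq:moment}
\sum_{1<q\leq Q}\int_{-T}^T|L(\sigma+\ii t,\chi)|^2\dd t\ll(QT)^{1+\eps}\qquad(1/2\leq\sigma\leq1,\ T\geq1),
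\end{equation}
which goes back to Jutila \cite{Jut}. To see it, use the approximate functional equation to pass to Dirichlet polynomials of length $(QT)^{1/2+\eps}$. Then apply \eqref{eq:LS} for each $t$ if $T\leq Q$, after extracting square factors, and the mean value theorem for each $\chi$ if $T>Q$.

Fix $\eta=\frac12+\eps$ and put
\[
S^*_{\chi,\tau}(Y)=\sup_{0<y\leq Y}(Y/y)^\eta|S_{\chi,\tau}(y)|.
\]
This is non-decreasing in $Y$, is at most $Y$, and vanishes for $Y<1$.

\begin{lemma}\label{lem:mean}
Let $Q,Y\geq1$ and $A>0$. Then, uniformly in $\tau$,
\begin{align}
\sum_{q\leq Q}S^*_{\chi,\tau}(Y)^2&\ll(QY)^{O(\eps)}(QY+Y^2),\label{eq:a}\\
\sum_{1<q\leq Q}S^*_\chi(Y)^2&\ll(QY)^{O(\eps)}\,QY^{2\Theta},\label{eq:b}\\
\sum_{1<q\leq Q}S^*_\chi(Y)^2&\ll_AQ^{O(\eps)}\big(QY+Y^2(\log2Y)^{-A}\big).\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
Let $S^\flat$ denote $S_{\chi,\tau}$ restricted to square-free integers. Since $S_{\chi,\tau}(y)=\sum_rS^\flat(y/r^2)$ and $2\eta>1$, it suffices to prove \eqref{eq:a} and \eqref{eq:c} with $S^\flat$ in place of $S_{\chi,\tau}$. Writing $[1,y]$ as a union of $O(\log2Z)$ dyadic intervals, we deduce from \eqref{eq:LS} that
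\[
\sum_{q\leq Q}\max_{y\leq Z}|S^\flat(y)|^2\ll\min\big\{(QZ)^\eps(Q+Z),\,Q^2+Z\big\}Z(\log2Z)^2.
\]
Multiply by $(Y/Z)^{2\eta}$ and sum over powers of two $Z\leq2Y$. The first bound gives \eqref{eq:a}, and hence \eqref{eq:c} when $Q\geq Y^{1/3}$. For $Q<Y^{1/3}$ the second gives $O(Y^2(\log2Y)^2)$, which proves \eqref{eq:c} if $Q^\eps\geq(\log2Y)^{A+2}$. In the remaining range we use the bound $S^\flat(y)\ll_Cqy(\log2y)^{-C}$, valid for $\tau=0$, $\chi\neq1$ and every $C$ by \cite[Lem.~1]{FI}.

For \eqref{eq:b} we may assume that $\sigma=\Theta+\eps<1$. In the half-plane $\re s>\Theta$ the function $L(s,\chi)$ has only zeros of even order, so it has a holomorphic square root. Apply Perron's formula to \eqref{eq:G}, truncated at height $T=(2QY)^2$, and move the contour to $\re s=\sigma$. The convexity bound disposes of the horizontal segments, and for $1\leq y\leq Y$ we obtain
\[
S_\chi(y)\ll y^\sigma\bigg(1+\int_{-T}^T\frac{|L(\sigma+\ii t,\chi)|^{1/2}}{1+|t|}\dd t\bigg).
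\]
As $\sigma\geq\eta$, the bound \eqref{eq:b} follows from H\"older's inequality and \eqref{eq:moment}.
\end{proof}

\subsection{Averages over three characters}
Let $U_i,D_i\geq1$ be powers of two. The \emph{block} $\mathcal D$ attached to them is the set of pairs $(\bchi,\ba')$ with $U_i\leq a_i'<2U_i$ and $D_i\leq a_i''<2D_i$ for all $i$. Its \emph{size} is $R=\prod_iU_iD_i$. Thus $R\leq\fq<64R$ on $\mathcal D$, and there are $O((\log2R)^5)$ blocks of size $R$. Put
\[
K_i=U_iD_jD_l,\qquad Q_i=U_jU_lD_jD_l,\qquad Y_i=B/K_i,\qquad X_i=(Q_iY_i)^{1/2}.
\]
Directly from the definitions, and similarly after permuting the indices,
\begin{equation}\label{eq:sizes}
\begin{gathered}
Y_0Y_1Y_2\leq B^3/R,\qquad X_0Y_1Y_2\leq B^{5/2}R^{-1/2},\qquad X_1X_2=BU_0,\\
U_0Y_0\leq B,\qquad U_0X_0\leq(BR)^{1/2},\qquad Q_1Q_2=U_0^2K_1K_2.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:LW}
For non-negative functions $f_0,f_1,f_2$ on the real primitive characters,
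\[
\sum_{(\bchi,\ba')\in\mathcal D}\sum_\bk|h_{\bchi,\ba'}(\bk)|\prod_i\Big(\frac{K_i}{k_i}\Big)^\eta f_i(\chi_i)
\ll R^\eps\prod_i\Big(\sum_{q\leq128Q_i}f_i(\chi)^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:factor} the sum over $\bk$ is $\ll\prod_if_i(\chi_i)$. Fix $\bchi_2$ and put $z_i=(a_i',a_i'')$. Then $f_i(\chi_i)$ is a function $F_i(z_j,z_l)$, which we set equal to $0$ unless $a_ja_l$ is odd and square-free. Two applications of Cauchy--Schwarz give the Loomis--Whitney inequality
\[
\sum_{z_0,z_1,z_2}F_0(z_1,z_2)F_1(z_0,z_2)F_2(z_0,z_1)\leq\|F_0\|_2\|F_1\|_2\|F_2\|_2.
\]
The conductor of $\chi_i$ is at most $8a_ja_l\leq128Q_i$, and each character arises from $O(R^{\eps/2})$ pairs $(z_j,z_l)$.
\end{proof}

On the support of $h_{\bchi,\ba'}$ we have $k_i\geq K_i$, and so
\begin{equation}\label{eq:star}
|S_{\chi_i,\tau}(B/k_i)|\leq(K_i/k_i)^\eta S^*_{\chi_i,\tau}(Y_i).
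\end{equation}
Hence Lemma~\ref{lem:LW} with $f_i(\chi)=S^*_{\chi,\tau}(Y_i)$ bounds the contribution of any part of a block to the sums in Lemma~\ref{lem:factor}. If $\chi_i\neq1$ on that part, we may take $f_i(1)=0$.

\section{The asymptotic formulae}\label{sec:asymp}

\subsection{The error term: large conductors}

\begin{proposition}\label{prop:large}
For all $B\geq2$ we have
\[
N_0(B)=2\sum_{\bchi:\ \fq\leq B^{3/4}}N_\bchi(B)+O(B^{9/4+\eps}).
\]
\end{proposition}

\begin{proof}
The number of $\bn\leq B$ with $\fr(\bn)\leq B^{3/2}$ is at most
\[
\sum_{\bn\in\N^3}\Big(\frac{B^{9/2}}{n_0n_1n_2\fr(\bn)}\Big)^\eta\ll B^{9/4+O(\eps)},
\]
because the Euler factors of this series are $1+O(p^{-2\eta})$. By Lemma~\ref{lem:detect} and \eqref{eq:cbasic}, it remains to bound
\begin{equation}\label{eq:tail}
\sum_{B^{3/4}<\fq\leq B^{3/2}}\kappa(\bchi)\sum_{\substack{\bn\leq B\\ \fr(\bn)>\fq^2}}c_\bchi(\bn).
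\end{equation}
For distinct integers $1\leq x,y\leq B^3$, the indicator function of $x<y$ is
\[
\frac12+\frac1{2\pi\ii}\int_{B^{-5}\leq|\tau|\leq B^7}(y/x)^{\ii\tau}\frac{\mathrm d\tau}{\tau}+O(B^{-4}).
\]
We use this with $x=\fq^2$ and $y=\fr(\bn)$. It bounds \eqref{eq:tail} by
\[
\ll1+(\log B)\sup_\tau\sum_{B^{3/4}<\fq\leq B^{3/2}}\Big|\sum_{\bn\leq B}c_\bchi(\bn)\fr(\bn)^{\ii\tau}\Big|.
\]
By Lemma~\ref{lem:LW}, \eqref{eq:a} and \eqref{eq:sizes}, a block of size $R$ contributes
\[
\ll B^{O(\eps)}\prod_i(X_i+Y_i)\ll B^{O(\eps)}\big(B^3R^{-1}+B^{5/2}R^{-1/2}+B^2+B^{3/2}R^{1/2}\big).
\]
This is $O(B^{9/4+O(\eps)})$ for $B^{3/4}\ll R\leq B^{3/2}$.
\end{proof}

\subsection{The error term: small conductors}

\begin{proposition}\label{prop:small}
For all $A>0$ and $B\geq2$ we have
\[
\sum_{\substack{\bchi\neq(1,1,1)\\ \fq\leq B^{3/4}}}|N_\bchi(B)|\ll_A\min\big\{B^{1+2\Theta+\eps},\ B^3(\log B)^{-A}\big\}.
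\]
\end{proposition}

\begin{proof}
At most one $\chi_i$ is trivial, so by symmetry we may assume that $\chi_1,\chi_2\neq1$. Consider a block of size $R\leq B^{3/4}$. Apply Lemma~\ref{lem:LW}, using \eqref{eq:a} for $i=0$ and \eqref{eq:b} for $i=1,2$. By \eqref{eq:sizes} the block contributes
\[
\ll B^{O(\eps)}(X_0+Y_0)X_1X_2(Y_1Y_2)^{\Theta-1/2}\ll B^{1+2\Theta+O(\eps)}.
\]
Alternatively, use \eqref{eq:c} for each $i$, together with $S^*_1(Y_0)\leq Y_0$. Since $Y_i\geq B/R\geq B^{1/4}$, the block contributes
\[
\ll R^{O(\eps)}(X_0+Y_0)\big(X_1+Y_1(\log B)^{-A}\big)(X_2+Y_2)\ll R^{O(\eps)}\Big(\frac{B^3}{R(\log B)^A}+B^{5/2}\Big).
\]
Summing over the blocks completes the proof.
\end{proof}

We have $2N_{(1,1,1)}(B)=12\sum_{\bn\leq B}w(\bn)$, so Theorem~\ref{thm:model} follows from these two propositions.

\subsection{The main term}\label{sec:mainterm}
Write $g,S,G,E$ for $g_\chi,S_\chi,G_\chi,E_\chi$ when $\chi=1$. Let $h$ be the function of Lemma~\ref{lem:factor} for $\bchi=(1,1,1)$ and $\tau=0$. It is real and symmetric, with Dirichlet series
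\[
H(\bs)=\prod_p\Big(Z_p(\bs)\prod_i\frac{1-p^{-2s_i}}{1+\frac12p^{-s_i}}\Big).
\]
By \eqref{eq:hp} this converges absolutely when $\re s_i>0$ and $\re(s_i+s_j)>1$ for all $i\neq j$. For functions $\phi_i$ on $(0,\infty)$ define the symmetric trilinear form
\[
T(\phi_0,\phi_1,\phi_2)=\sum_\bk h(\bk)\prod_i\phi_i(B/k_i).
\]
Then $2N_{(1,1,1)}(B)=12\,T(S,S,S)$.

Expanding the Euler factors to second order, we find that $E(s)$ is $\zeta(2s)^{5/8}$ times an Euler product which is absolutely convergent and non-zero for $\re s>1/3$. Likewise, for real $s_i\in(\frac12,1)$,
\[
0<H(\bs)\ll\prod_{i<j}(s_i+s_j-1)^{-1/4}\ll\prod_i(2s_i-1)^{-1/4}.
\]
Define a positive measure on $(\frac12,1)$ by $\mathrm d\fm(s)=|\zeta(s)|^{1/2}E(s)\dd s/(\pi s)$. Then
\[
\cP_0(B)=12\int_{(\frac12,1)^3}H(\bs)B^{s_0+s_1+s_2}\dd\fm(s_0)\dd\fm(s_1)\dd\fm(s_2),
\]
and the integral converges because $5/8+1/4<1$. For $1/2<\sigma<1$ and $y>0$ put
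\[
\Lambda_\sigma(y)=\int_\sigma^1y^s\dd\fm(s),\qquad\Delta_\sigma=S-\Lambda_\sigma.
\]
Thus $\Lambda_\sigma(y)$ is the integral of $G(s)y^s/(2\pi\ii s)$ along a loop around the cut $[\sigma,1]$. Discarding the $\bs$ with some $s_i<\sigma$ gives
\begin{equation}\label{eq:PT}
\cP_0(B)=12\,T(\Lambda_\sigma,\Lambda_\sigma,\Lambda_\sigma)+O(B^{2+\sigma}).
\end{equation}
For $B,k\geq1$ each of $S,\Lambda_\sigma,\Delta_\sigma$ is $O(Bk^{-\sigma})$ at $B/k$. So $T$ converges absolutely on these functions.

\begin{lemma}\label{lem:Delta}
For $B\geq2$ and $k\geq1$ we have $\Delta_\sigma(B/k)\ll_ABk^{-\sigma}(\log B)^{-A}$. If $\sigma>\Theta_0$ then $\Delta_\sigma(B/k)\ll(B/k)^\sigma$.
\end{lemma}

\begin{proof}
For $y\leq1$ we have $\Delta_\sigma(y)\ll y^\sigma$. For $y\geq1$ the Selberg--Delange method \cite[Ch.~II.5]{Ten} gives $\Delta_\sigma(y)\ll y(\log2y)^{-A}$, and the first bound follows. If $\Theta_0<\sigma'<\sigma$, then $G$ continues to the half-plane $\re s>\Theta_0$ cut along $(\Theta_0,1]$. Move the contour in Perron's formula to $\re s=\sigma'$, as in the proof of \eqref{eq:b}, and use the mean square bound for $\zeta$. This gives $\Delta_{\sigma'}(y)\ll y^{\sigma'+\eps}$ for $y\geq1$. Since $\Lambda_{\sigma'}(y)-\Lambda_\sigma(y)\ll y^\sigma$, the second bound follows.
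\end{proof}

Substitute $S=\Lambda_\sigma+\Delta_\sigma$ in $T(S,S,S)$. By \eqref{eq:PT}, Lemma~\ref{lem:Delta} and Propositions \ref{prop:large} and \ref{prop:small}, we obtain
\begin{equation}\label{eq:upper}
N_0(B)-\cP_0(B)\ll_A\min\big\{B^{2+\Theta_0+\eps}+B^{1+2\Theta+\eps},\ B^3(\log B)^{-A}\big\}.
\end{equation}

\subsection{The proof of Theorem~\ref{thm:expansion}}
The first claim is contained in \eqref{eq:upper}. In \eqref{def:P}, the $\bs$ outside $[\frac34,1]^3$ contribute $O(B^{11/4})$. On this cube the integrand is
\[
\Phi(\bs)B^{s_0+s_1+s_2}\prod_i(1-s_i)^{-1/2}
\]
with $\Phi$ analytic and positive. The expansion follows from Taylor's theorem at $(1,1,1)$ and the formula $\int_0^\infty u^{k-1/2}B^{-u}\dd u=\Gamma(k+\frac12)(\log B)^{-k-1/2}$. In particular
\[
c_0=12\pi^{-3/2}\Phi(1,1,1),\qquad\frac{c_1}{c_0}=-\frac12\,\frac{\mathrm d}{\mathrm ds}\log\Phi(s,s,s)\Big|_{s=1}.
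\]
We have $\Phi(s,s,s)=s^{-3}((s-1)\zeta(s))^{3/2}\prod_pF_p(p^{-s})$, where
\[
F_2(x)=\frac{3(1+x+x^2)^2}{4(1-x)^{1/2}(1+x)^2},\qquad F_p(x)=\frac{(1+x+x^2)(1+x/2+x^2)}{(1-x)^{1/2}(1+x)^2}\quad(p\neq2).
\]
The values $F_p(1/p)$ are the local factors in \cite[Thm.~1.1]{LRS}. On $(0,1)$ the logarithmic derivatives of $1+x+x^2$, $1+x/2+x^2$, $(1-x)^{-1/2}$ and $(1+x)^{-2}$ are at least $1$, $\frac12$, $\frac12$ and $-2$ respectively. So each $F_p(p^{-s})$ is non-increasing in $s$. Writing $\gamma$ for Euler's constant, we conclude that $c_1/c_0\geq\frac12(3-\frac32\gamma)>1$. \qed

\section{From the error term to the zeros}\label{sec:converse}

\subsection{Zeros of real $L$-functions}
We first prove the following.

\begin{proposition}\label{prop:Theta}
Let $5/2<\theta<3$, and suppose that $N_0(B)-\cP_0(B)\ll B^{\theta-\delta}$ for some $\delta>0$. Then $1+2\Theta\leq\theta$.
\end{proposition}

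Fix $\sigma\in(\frac12,\theta-2)$, and write $\Lambda=\Lambda_\sigma$ and $\Delta=\Delta_\sigma$. For $V\geq1$ put $W_V(y)=\exp(-(\log y)^2/4V)$. We shall average against this weight. The terms linear in $\Delta$ then oscillate, the quadratic terms are positive, and the cubic terms are small compared with the quadratic ones.

\begin{lemma}\label{lem:convex}
There is $c>0$ such that for all large $B$
\[
T(S,S,S)\geq T(\Lambda,\Lambda,\Lambda)+3T(\Delta,\Lambda,\Lambda)+c\frac{B}{\log B}\Delta(B)^2.
\]
\end{lemma}

\begin{proof}
By trilinearity,
\[
T(S,S,S)=T(\Lambda,\Lambda,\Lambda)+3T(\Delta,\Lambda,\Lambda)+2T(\Lambda,\Delta,\Delta)+T(S,\Delta,\Delta).
\]
Let $g^{-1}$ be the Dirichlet inverse of $g$. For a finitely supported $\xi:\N\to\R$ put $\xi'(n)=\sum_rg^{-1}(r)\xi(nr)$. Then $\sum_ng(n)\xi'(n)=\xi(1)$, and Lemma~\ref{lem:positive} with $\chi=1$ gives
\[
\sum_\bk h(\bk)S(B/k_0)\xi(k_1)\xi(k_2)=\sum_{n_0\leq B}\sum_{n_1,n_2}w(\bn)\xi'(n_1)\xi'(n_2)\gg\frac{B}{\log B}\xi(1)^2.
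\]
By absolute convergence we may take $\xi(k)=\Delta(B/k)$, which gives the lower bound for $T(S,\Delta,\Delta)$.

For $s\in[\sigma,1]$ the kernel $\sum_{k_0}h(\bk)k_0^{-s}$ is a product of local kernels. The one at $p$ is obtained from the positive semi-definite kernel $\sum_{v\geq0}p^{-vs}w_p(p^v,\cdot,\cdot)$ by the local form of the substitution $\xi\mapsto\xi'$, followed by division by the positive Euler factor of $G(s)$. The product is therefore positive semi-definite. Integrating against $B^s\dd\fm(s)$ shows that $T(\Lambda,\Delta,\Delta)\geq0$.
\end{proof}

\begin{lemma}\label{lem:linear}
We have $\int_1^\infty T(\Delta,\Lambda,\Lambda)B^{-\theta-1}W_V(B)\dd B\ll\sqrt V$.
\end{lemma}

\begin{proof}
Insert the definition of $\Lambda$ and put $\beta=\theta-s_1-s_2$. Since $\sum_\bk|h(\bk)|(k_0k_1k_2)^{-\sigma}$ converges, it suffices to show that
\begin{equation}\label{eq:gauss}
\int_1^\infty\Delta(B/k)B^{-\beta-1}W_V(B)\dd B\ll\sqrt V\,k^{-\sigma}
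\end{equation}
uniformly for $k\geq1$ and $\beta\geq\theta-2$. Note that $\int_0^\infty W_V(B)\dd B/B\ll\sqrt V$. If $\beta\geq1$, then \eqref{eq:gauss} follows from $\Delta(B/k)\ll Bk^{-\sigma}$.

Suppose that $\beta<1$. By Mellin inversion,
\[
\int_0^\infty S(B/k)B^{-\beta-1}W_V(B)\dd B=\frac{2\sqrt{\pi V}}{2\pi\ii}\int_{\re s=2}G(s)k^{-s}e^{V(s-\beta)^2}\frac{\mathrm ds}{s}.
\]
As $\zeta$ has no zeros with $\re s>0$ and $|\im s|\leq5$, we may move the part $|\im s|\leq5$ of the contour to $\re s=\beta$. The loop around $[\beta,1]$ contributes the left-hand side with $\Lambda_\beta$ in place of $S$. On the rest of the contour $\re(s-\beta)^2\leq0$, and $\re(s-\beta)^2\leq9/4-(\im s)^2$ on the infinite part. Since $G(s)\ll1+|s-1|^{-1/2}$ there, we get
\[
\int_0^\infty\Delta_\beta(B/k)B^{-\beta-1}W_V(B)\dd B\ll\sqrt V\,k^{-\beta}.
\]
Finally, $\Delta_\beta(B/k)\ll B^\beta k^{-\sigma}$ for $B<1$, and $(\Delta_\beta-\Delta)(B/k)\ll B^\beta k^{-\sigma}$ for $B\geq1$. This proves \eqref{eq:gauss}.
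\end{proof}

Define
\[
\|\phi\|^2=\int_1^\infty\phi(y)^2\frac{W_V(y)}{y^\theta\log2y}\dd y,\qquad\mathcal J=\|\Delta\|^2+\sum_{\chi\neq1}q^{-11/10}\|S_\chi\|^2.
\]
The trivial bound $|S_\chi(y)|\leq y$ shows that $\mathcal J$ is finite for each $V$. Let $\mathcal C(B)$ be the sum of $|N_\bchi(B)|$ over those $\bchi$ with $\fq\leq B^{3/4}$ and $\chi_0,\chi_1,\chi_2\neq1$.

\begin{lemma}\label{lem:cubic}
For $B_0\geq2$ we have $\int_{B_0}^\infty\mathcal C(B)B^{-\theta-1}W_V(B)\dd B\ll\mathcal J/\log B_0$, with an implied constant independent of $V$ and $B_0$.
\end{lemma}

\begin{proof}
Consider a block of size $R$. By symmetry assume that $U_0=\min_iU_i$, so that $K_1K_2\geq R/U_0\geq R^{2/3}$. The block only occurs for $B\geq B_1:=\max\{B_0,R^{4/3}\}$.

Since $W_V(y)/\log2y$ is decreasing on $[1,\infty)$, we have
\[
\|S_\chi(\cdot/k)\|\leq k^{(1-\theta)/2}\|S_\chi\|\leq k^{-3/4}\|S_\chi\|.
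\]
By \eqref{eq:star} and Cauchy--Schwarz, for $k_i\geq K_i$,
\[
\int_{B_1}^\infty\prod_i|S_{\chi_i}(B/k_i)|\,\frac{W_V(B)}{B^{\theta+1}}\dd B\leq\prod_i\Big(\frac{K_i}{k_i}\Big)^\eta f_i(\chi_i),
\]
where
\[
f_0(\chi)=\sup_{B\geq B_1}\frac{\log2B}{B}S^*_\chi(B/K_0),\qquad f_i(\chi)=K_i^{-3/4}\|S_\chi\|\quad(i=1,2).
\]
We set $f_i(1)=0$ for all $i$. For $B\geq B_1$ we have $B/K_0\geq B^{1/4}$. So \eqref{eq:c} and \eqref{eq:sizes} give
\[
\Big(\sum_{q\leq128Q_0}f_0(\chi)^2\Big)^{1/2}\ll\frac{R^{O(\eps)}}{U_0}\sum_{\substack{B=2^rB_1\\ r\geq0}}\Big(\frac1{(\log B)^2}+\frac{\log B}{B^{1/8}}\Big)\ll\frac{R^{O(\eps)}}{U_0\log B_0}.
\]
For $i=1,2$ we have $\sum_{q\leq128Q_i}f_i(\chi)^2\ll K_i^{-3/2}Q_i^{11/10}\mathcal J$. Recall that $Q_1Q_2=U_0^2K_1K_2$ and $Q_i\leq R$. By Lemma~\ref{lem:LW} the block contributes
\[
\ll R^{1/10+O(\eps)}(K_1K_2)^{-1/4}\frac{\mathcal J}{\log B_0}\ll R^{-1/15+O(\eps)}\frac{\mathcal J}{\log B_0}.
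\]
This is summable over the blocks.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Theta}]
In Proposition~\ref{prop:large} each triple is $(1,1,1)$, or a permutation of $(1,\chi,\chi)$ with $\chi\neq1$, or is counted by $\mathcal C(B)$. Combine this with \eqref{eq:PT} and Lemmas \ref{lem:positive} and \ref{lem:convex}. After decreasing $\delta$ if necessary, we find $c>0$ such that for all large $B$
\[
\frac{cB}{\log B}\Big(\Delta(B)^2+\sum_{1<q\leq B^{3/4}}\frac{S_\chi(B)^2}{q^{11/10}}\Big)\leq2\mathcal C(B)-36\,T(\Delta,\Lambda,\Lambda)+O(B^{\theta-\delta}).
\]
Integrate this over $B\geq B_0$ against $B^{-\theta-1}W_V(B)\dd B$. The left-hand side dominates $c\mathcal J$, apart from the ranges $y<B_0$ and $y<q^{4/3}$ in the definition of $\mathcal J$. The first range contributes $O_{B_0}(1)$. By \eqref{eq:a} and the inequality $\theta>5/2$, the second contributes
\[
\ll\sum_{Q=2^r}Q^{-11/10+O(\eps)}\int_1^{Q^{4/3}}(Qy+y^2)y^{-\theta}\dd y\ll1.
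\]
Lemmas \ref{lem:linear} and \ref{lem:cubic} now give $c\mathcal J\leq O_{B_0}(\sqrt V)+O(\mathcal J/\log B_0)$. Fixing $B_0$ large enough and recalling that $\mathcal J$ is finite, we obtain $\mathcal J\ll\sqrt V$.

Take $V=(\log X)^2$. For $\phi=\Delta$, and for $\phi=S_\chi$ with any fixed $\chi\neq1$, this yields $\int_1^X\phi(y)^2y^{-\theta}\dd y\ll_\phi(\log X)^2$. By Cauchy--Schwarz, $\int_1^\infty\phi(y)y^{-s-1}\dd y$ converges absolutely for $\re s>(\theta-1)/2$. For $\re s>1$ this integral equals
\[
\frac{G(s)}s-\int_\sigma^1\frac{\mathrm d\fm(u)}{s-u}\qquad\text{or}\qquad\frac{G_\chi(s)}s
\]
respectively. Hence $G_\chi$ is holomorphic on $\re s>(\theta-1)/2$, and so is $G$ away from the real axis, where $\zeta$ has no zeros in this half-plane. By \eqref{eq:G}, every zero of $\zeta(s)$ or $L(s,\chi)$ in the half-plane has even order.
\end{proof}

\subsection{Zeros of the Riemann zeta function}

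\begin{proposition}\label{prop:zeta}
Assume that $1+2\Theta<2+\Theta_0$. If $N_0(B)=\int B^s\dd\nu(s)+O(B^\theta)$ for a finite complex measure $\nu$ of compact support on $\R$, then $\theta\geq2+\Theta_0$.
\end{proposition}

\begin{proof}
Suppose that $\theta<2+\Theta_0$. The hypothesis forces $\Theta_0<1$, so we can choose $\sigma\in(\Theta_0,1)$ with $1+2\sigma<2+\Theta_0$. Increasing $\theta$, we may assume that it exceeds $9/4$, $1+2\Theta$ and $1+2\sigma$. Write $\Lambda=\Lambda_\sigma$. Propositions \ref{prop:large} and \ref{prop:small} and Lemma~\ref{lem:Delta} give
\[
N_0(B)=36\,T(S,\Lambda,\Lambda)-24\,T(\Lambda,\Lambda,\Lambda)+O(B^\theta).
\]
Here $T(\Lambda,\Lambda,\Lambda)$ also has the form $\int B^s\dd\nu'(s)$. It follows that
\[
\mathcal F(s)=\int_1^\infty T(S,\Lambda,\Lambda)B^{-s-1}\dd B
\]
continues holomorphically to the region $\re s>\theta$, $\im s>0$. On the other hand, for $\re s>3$,
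\begin{equation}\label{eq:mellin}
\mathcal F(s)=\int_\sigma^1\!\!\int_\sigma^1\frac{G(z)H(z,s_1,s_2)}{z}\dd\fm(s_1)\dd\fm(s_2),\qquad z=s-s_1-s_2.
\end{equation}

Choose a zero $\rho$ of $\zeta$ of odd order $m$, with $\im\rho>0$, $\re\rho\geq1/2$ and $\re\rho>\theta-2$. We take $\rho$ as far to the right as possible among the zeros of odd order on its horizontal line. Then $G$ continues along the ray $\rho+(0,\infty)$, so \eqref{eq:mellin} holds at $s=2+\rho+x$ for all $x>0$.

By the description of $E$ in \S\ref{sec:mainterm} and the non-vanishing of $\zeta$ on $\re s\geq1$, the function $E$ is holomorphic and non-zero near $\rho$. Hence $G(z)$ is $(z-\rho)^{m/2}$ times a function which is holomorphic and non-zero at $\rho$. The function $H(z,s_1,s_2)$ is holomorphic near $z=\rho$, because $s_1,s_2\geq\sigma>1/2$. Moreover $H(\rho,1,1)\neq0$. Indeed, its Euler factor at $p$ is a non-zero multiple of
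\[
\big(\lambda_p+p^{-1}+\tfrac12p^{-2}\big)+\big(\tfrac12+p^{-1}+\lambda_pp^{-2}\big)p^{-\rho},
\]
and the first bracket exceeds the second by $(\lambda_p-\frac12)(1-p^{-2})>0$.

Put $u_i=1-s_i$, so that $z-\rho=x+u_1+u_2$ and $\mathrm d\fm(s_i)=(E(1)/\pi+O(u_i))u_i^{-1/2}\dd u_i$. Differentiate \eqref{eq:mellin} $(m+3)/2$ times. As $x\to0^+$ we obtain, for some $C\neq0$,
\[
\mathcal F^{((m+3)/2)}(2+\rho+x)=C\int_0^{1-\sigma}\!\!\int_0^{1-\sigma}\frac{\mathrm du_1\dd u_2}{(x+u_1+u_2)^{3/2}(u_1u_2)^{1/2}}+O(1)=\frac{2\pi C}{\sqrt x}+O(1).
\]
This contradicts the holomorphy of $\mathcal F$ at $2+\rho$.
\end{proof}

\subsection{Final steps in the proofs of Theorems \ref{thm:main} and \ref{thm:GRH}}
In Theorem~\ref{thm:main}, (2) implies (1) by \eqref{eq:upper}. Conversely, assume (1). Proposition~\ref{prop:Theta}, applied with exponents slightly larger than $\theta$, gives $1+2\Theta\leq\theta$. If we had $2+\Theta_0>\theta$, then Proposition~\ref{prop:zeta} would apply with the main term $\cP_0(B)$ and give a contradiction. This proves (2).

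Under the hypothesis of Theorem~\ref{thm:GRH} we have $\Theta=\Theta_0=1/2$. The asymptotic formula is then \eqref{eq:upper}. Since $1+2\Theta=2<5/2=2+\Theta_0$, the second claim follows from Proposition~\ref{prop:zeta}. \qed

\end{document}
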